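# A Projection Proof of Weighted a Priori Estimates for Degenerate Elliptic Equations on Domains with Higher Co-Dimensional Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weighted a priori estimates of Kong, Sawano, Yang, Yang, and Yuan for degenerate elliptic equations on the complement of a $d$-set in $\mathbb R^n$, where $d<n-1$. One pointwise inequality yields a projection onto the gradients of functions with zero trace. Existence, uniqueness, and the estimate then follow from a single Neumann series, for all admissible exponents and weights at once. We also obtain the trace and extension theorems for weighted Sobolev–Morrey spaces and the estimates for nonzero boundary data and for Morrey data.

*2020 Mathematics Subject Classification.* Primary 35J70; Secondary 35J25, 46E35, 42B37.

*Key words and phrases.* Higher co-dimensional boundary, degenerate elliptic equation, Muckenhoupt weight, trace, extension.

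## 1 Introduction

David, Feneuil, and Mayboroda [6] built an elliptic theory for domains whose boundary has co-dimension larger than one and solved the Dirichlet problem in the energy space. Kong et al. [14] recently extended their trace and extension theorems to Sobolev–Morrey spaces. Their main result on the equation, [14, Theorem 5.6], is its well-posedness in weighted $L^p$ spaces for $p$ near $2$.

We fix $n\ge2$, $d\in(0,n-1)$, and a nonempty closed set $\Gamma\subset\mathbb R^n$ for which $\sigma:=\mathcal H^d|_\Gamma$ satisfies
$$C_0^{-1}r^d\le\sigma(B(x,r))\le C_0r^d\qquad(x\in\Gamma,\ r>0).$$
Let
$$\Omega:=\mathbb R^n\setminus\Gamma,\qquad \delta:=\operatorname{dist}(\cdot,\Gamma),\qquad w:=\delta^{d+1-n},\qquad dm:=w\,dx.$$
We study $L:=-\operatorname{div}(w\mathcal A\nabla\cdot)$, where $\mathcal A$ is a real measurable matrix, not necessarily symmetric, such that
$$|\mathcal A(x)\xi|\le C_1|\xi|,\qquad \mathcal A(x)\xi\cdot\xi\ge C_1^{-1}|\xi|^2\qquad(x\in\Omega,\ \xi\in\mathbb R^n).\tag{1.1}$$

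In this article we reprove [14, Theorem 5.6]; see Theorem 4.2. The proof in [14] passes through Caccioppoli and Sobolev–Poincaré inequalities, Gehring's lemma, and a weighted form of Shen's real-variable argument [17]. It then needs two approximation steps and treats $p>2$, $p<2$, and $p=2$ separately. None of these steps occurs here. Instead we prove
$$|\nabla ETu|+\delta^{-1}|u-ETu|\lesssim M(\nabla u),$$
where $T$ is the trace, $E$ is an explicit average of boundary values, and $M$ is the maximal operator of $m$. Together with the Riesz transforms, this gives a projection $P$ onto the gradients of functions with zero trace. The Dirichlet problem becomes
$$[P^*\mathcal AP+(I-P)^*(I-P)]\nabla u=P^*f,$$
and the operator on the left is inverted by a geometric series.

Several of these ideas are old. Obtaining $L^p$ bounds from an $L^2$ contraction by interpolation goes back to Bojarski [1] and Meyers [15]; see also Gröger [8] and, for versions using Riesz transforms, [11, 16]. The closest work is that of Haller-Dintelmann, Jonsson, Knees, and Rehberg [10]. They use the projection $I-ET$ for $(n-1)$-sets in unweighted spaces, relying on the trace theory of Jonsson and Wallin [12] and on Sneiberg's theorem. Our $E$ is a continuous variant of the Whitney-type operators in [12, 6]. When $Tu=0$, the inequality above is a pointwise Hardy inequality in the sense of [9, 13]. Small powers of maximal functions serve as weights for elliptic estimates in [2].

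Two observations make this scheme work here. First, the pointwise inequality bounds $P$ for every Muckenhoupt weight, without identifying any trace space. Second, a direct perturbation argument would give a range of $p$ depending on the weight, which is weaker than [14, Theorem 5.6]. We avoid this loss by noting that every admissible weight is comparable to a small power of a weight with a *universal* $A_1$ constant.

Section 2 contains the volume estimate for $m$ and the four classical theorems that we quote. Section 3 constructs $T$, $E$, and $P$. Section 4 proves the main theorem and its corollaries. Subsection 3.4, on Sobolev–Morrey spaces, is not needed for the main theorem.

Finally, we fix some notation. Functions are complex-valued and $p':=p/(p-1)$. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $n,d,C_0,C_1$ and the exponents involved, and $X\sim Y$ if $X\lesssim Y\lesssim X$. For a ball $B$, let $g_B:=m(B)^{-1}\int_Bg\,dm$, and let $Mg(x):=\sup_{B\ni x}|g|_B$.

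## 2 General Remarks

We first estimate the measure $m$ and then recall some weighted inequalities.

### 2.1 The Distance Weight

Note that $\sigma(B(x,r))\lesssim r^d$ for every $x\in\mathbb R^n$, and that $\mathcal H^{n-1}(\Gamma)=0$. The next estimate is [6, Lemma 2.3]; we include a proof.

**Lemma 2.1.** *For any ball $B=B(x,r)$,*
$$m(B)\sim r^n[r+\delta(x)]^{d+1-n}.\tag{2.1}$$
*In particular, $m$ is doubling, $m(B)/|B|\lesssim w$ on $B$, and*
$$\frac1{|B|}\int_B|g|\,dy\lesssim|g|_B.\tag{2.2}$$

*Proof.* On $B$ we have $w\ge[r+\delta(x)]^{d+1-n}$, and the two sides are comparable if $\delta(x)\ge2r$. So only the upper bound for $\delta(x)<2r$ remains. In this case $\delta<3r$ on $B$. Since $w(y)\lesssim\int_{B(y,2\delta(y))}|y-z|^{1-n}\,d\sigma(z)$, we obtain
$$m(B)\lesssim\int_{B(x,7r)}\int_{B(z,6r)}|y-z|^{1-n}\,dy\,d\sigma(z)\lesssim r^{d+1}.\qquad\blacksquare$$

### 2.2 Muckenhoupt Weights and Classical Operators

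A weight is a function $\omega\in L^1_{\rm loc}(\mathbb R^n,m)$ that is positive almost everywhere. The classes $A_1(w)$, $A_p(w)$, and $RH_r(w)$ are defined by the finiteness of
$$[\omega]_{A_1}:=\sup_B\frac{\omega_B}{\operatorname{ess\,inf}_B\omega},\qquad[\omega]_{A_p}:=\sup_B\omega_B\big[(\omega^{1-p'})_B\big]^{p-1},\qquad[\omega]_{RH_r}:=\sup_B\frac{[(\omega^r)_B]^{1/r}}{\omega_B},$$
with the usual change when $r=\infty$. Write $L^p_\omega:=L^p(\omega\,dm)$, for both functions and vector fields.

Let $p\in(1,\infty)$ and $\omega\in A_p(w)$. By Hölder's inequality, $L^p_\omega$ embeds into $L^1(B,m)$, and hence into $L^1(B,dx)$, for every ball $B$. Its dual under $\langle F,G\rangle:=\int F\cdot\overline G\,dm$ is $L^{p'}_{\omega'}$, where $\omega':=\omega^{1-p'}\in A_{p'}(w)$. Moreover, $\omega w$ belongs to the ordinary class $A_p(\mathbb R^n)$, with constant $\lesssim[\omega]_{A_p}$. This follows by integrating the inequality
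$$(\omega w)^{1-p'}\lesssim[m(B)/|B|]^{-p'}\omega'w\quad\text{on }B,$$
which Lemma 2.1 provides.

We use the following classical theorems. In (F1) and (F2), $p\in(1,\infty)$ and $\omega\in A_p(w)$, and the norms are controlled by $n,d,C_0,p$, and an upper bound for $[\omega]_{A_p}$.

**(F1)** (Muckenhoupt; see [3] for doubling measures.) $M$ is bounded on $L^p_\omega$.

**(F2)** (Coifman–Fefferman [4], applied to $\omega w$.) The Riesz transforms $R_j$, with symbols $-i\xi_j/|\xi|$ and defined almost everywhere as principal values, are bounded on $L^p_\omega$.

**(F3)** (Coifman–Rochberg [5].) If $\gamma\in(0,1)$ and $0<Mg<\infty$ almost everywhere, then $[(Mg)^\gamma]_{A_1}\le c_\gamma$, where $c_\gamma$ depends only on $\gamma$ and the doubling constant of $m$.

**(F4)** (Stein–Weiss [18].) Let a linear operator $K$ have norm at most $N_i$ on $L^{p_i}_{\omega_i}$, where $p_i\in(1,\infty)$ and $i\in\{0,1\}$. Let $\theta\in(0,1)$ and
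$$\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\omega^{1/p}=\omega_0^{(1-\theta)/p_0}\omega_1^{\theta/p_1}.$$
Then $\|KF\|_{L^p_\omega}\le N_0^{1-\theta}N_1^\theta\|F\|_{L^p_\omega}$ for all bounded $F$ with compact support.

The usual proof of (F3) uses only doubling. Indeed, on a ball $B$ one has $Mg\le M(g\mathbf 1_{3B})+C\inf_BMg$, and Kolmogorov's inequality handles the first term. The three-lines proof of (F4) applies unchanged to $\mathbb C^n$-valued functions.

## 3 Weighted Sobolev Spaces

We construct the trace, the extension, and the projection in turn, and then treat the Morrey scale.

### 3.1 Trace Operators

Let $\mathcal W$ be the set of all $u\in L^1_{\rm loc}(\Omega)$ whose weak gradient in $\Omega$ belongs to $L^1(B,m)$ for every ball $B\subset\mathbb R^n$. As in [6], we have $\mathcal W\subset W^{1,1}_{\rm loc}(\mathbb R^n)$.

To see this, assume that $u$ is real. Since $\mathcal H^{n-1}(\Gamma)=0$, almost every line parallel to a coordinate axis misses $\Gamma$. The truncations of $u$ therefore lie in $W^{1,1}_{\rm loc}(\mathbb R^n)$, by absolute continuity on lines. Their means over a fixed ball compactly contained in $\Omega$ are bounded, so Poincaré's inequality bounds them in each $L^1(B,dx)$. Letting the truncation level tend to infinity proves the inclusion.

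For $u\in\mathcal W$, define
$$u_s(z):=\frac1{|B(z,s)|}\int_{B(z,s)}u\,dy,\qquad a(z,s):=\frac1{|B(z,s)|}\int_{B(z,s)}|\nabla u|\,dy,\qquad b(z,r):=\int_0^ra(z,s)\,ds.$$
For smooth $u$, both $|\partial_su_s(z)|$ and $|\nabla u_s(z)|$ are at most $a(z,s)$. Integrating and then mollifying, we obtain, for any $u\in\mathcal W$, $0<t<r$, and $|x-z|\le r$,
$$|u_r(z)-u_t(z)|\le\int_t^ra(z,s)\,ds,\qquad|u_r(z)-u_r(x)|\le2^nr\,a(x,2r).\tag{3.1}$$

**Lemma 3.1.** *Let $u\in\mathcal W$ and $q\in[1,\infty)$. For any $x\in\mathbb R^n$ and $r>0$,*
$$\int_{B(x,r)}\int_0^ra(z,s)^q\,ds\,d\sigma(z)\lesssim\int_{B(x,2r)}|\nabla u|^q\,dm.\tag{3.2}$$
*The trace $Tu(z):=\lim_{s\to0^+}u_s(z)$ exists for $\sigma$-almost every $z$, belongs to $L^1_{\rm loc}(\sigma)$, and satisfies $|Tu(z)-u_r(z)|\le b(z,r)$.*

*Proof.* By Jensen's inequality and Tonelli's theorem, the left side of (3.2) is at most a constant times
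$$\int_{B(x,2r)}|\nabla u(y)|^q\int_0^rs^{-n}\sigma(B(y,s))\,ds\,dy.$$
The inner integral is $\lesssim\int_{\delta(y)}^\infty s^{d-n}\,ds\sim w(y)$, which proves (3.2). The case $q=1$ shows that $b(\cdot,r)\in L^1_{\rm loc}(\sigma)$. The other assertions now follow from (3.1). ∎

### 3.2 Extension Operators

For $x\in\Omega$, let $\Delta_x:=\Gamma\cap B(x,4\delta(x))$, so that $\sigma(\Delta_x)\sim\delta(x)^d$. For $g\in L^1_{\rm loc}(\sigma)$, define
$$Eg(x):=\frac{\int k(x,z)g(z)\,d\sigma(z)}{\int k(x,z)\,d\sigma(z)},\qquad k(x,z):=\big(3\delta(x)-|x-z|\big)_+.$$

**Lemma 3.2.** *The function $Eg$ is locally Lipschitz in $\Omega$. For almost every $x$ and every $c\in\mathbb C$,*
$$|Eg(x)-c|+\delta(x)|\nabla Eg(x)|\lesssim\delta(x)^{-d}\int_{\Delta_x}|g-c|\,d\sigma.\tag{3.3}$$
*Moreover, the limit $TEg$ exists and equals $g$ at $\sigma$-almost every point.*

*Proof.* Since $E1=1$, we may take $c=0$. The kernel is $4$-Lipschitz in $x$ and at most $3\delta(x)$. For $x'$ near $x$, the function $k(x',\cdot)$ vanishes on $\Gamma\setminus\Delta_x$. The denominator is $\gtrsim\delta(x)^{d+1}$, because $k(x,\cdot)\ge\delta(x)$ on the ball of radius $\delta(x)$ about a point of $\Gamma$ nearest to $x$. The quotient rule now gives (3.3).

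Let $z$ be a Lebesgue point of $g$ with respect to $\sigma$. If $y\in\Delta_x$, then $\delta(x)\le|x-y|<4\delta(x)$. Hence (3.3) and Tonelli's theorem yield
$$\begin{aligned}r^{-n}\int_{B(z,r)}|Eg-g(z)|\,dx&\lesssim r^{-n}\int_{B(z,5r)}|g(y)-g(z)|\int_{B(y,4r)}\frac{dx}{|x-y|^d}\,d\sigma(y)\\&\lesssim r^{-d}\int_{B(z,5r)}|g-g(z)|\,d\sigma,\end{aligned}$$
which tends to $0$ with $r$. ∎

### 3.3 A Projection onto Gradients with Zero Trace

**Proposition 3.3.** *For any $u\in\mathcal W$, almost everywhere,*
$$|\nabla ETu|+\delta^{-1}|u-ETu|\lesssim M(\nabla u).\tag{3.4}$$

*Proof.* Let $x\in\Omega$ be a Lebesgue point of $u$, and put $r:=4\delta(x)$ and $c:=u_r(x)$. By (2.2), $a(x,s)\lesssim M(\nabla u)(x)$ for all $s$. Thus (3.1) gives $|u(x)-c|\lesssim rM(\nabla u)(x)$.

For $\sigma$-almost every $z\in\Delta_x$, (3.1) also gives $|Tu(z)-c|\le b(z,r)+2^nr\,a(x,2r)$. Using (3.2) with $q=1$ and $m(B(x,2r))\sim r^{d+1}$, we find
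$$r^{-d}\int_{\Delta_x}|Tu-c|\,d\sigma\lesssim r^{-d}\int_{B(x,2r)}|\nabla u|\,dm+r\,a(x,2r)\lesssim rM(\nabla u)(x).$$
Now apply (3.3) to $g:=Tu$. ∎

For $p\in(1,\infty)$ and $\omega\in A_p(w)$, let
$$V^p_\omega:=\{u\in L^1_{\rm loc}(\Omega):\nabla u\in L^p_\omega,\ Tu=0\}\subset\mathcal W,$$
with norm $\|\nabla u\|_{L^p_\omega}$. This is the space $\dot W^{1,p}_0(\Omega,\omega w)$ of [14]. Its elements are determined by their gradients.

**Lemma 3.4.** *$C_c^\infty(\Omega)$ is dense in $V^p_\omega$.*

*Proof.* Let $u\in V^p_\omega$. By (3.4) and (F1), $u/\delta\in L^p_\omega$, so the standard cutoff argument applies. Fix $x_0\in\Gamma$ and put
$$h(t):=\min\{1,(t-1)_+\},\qquad\chi_j(x):=h(j\delta(x))\,[1-h(|x-x_0|/j)].$$
Each $\chi_j$ is Lipschitz with compact support in $\Omega$, and $|\nabla\chi_j|\le4/\delta$. On any compact subset of $\Omega$, $\chi_j=1$ for large $j$. Dominated convergence gives $\nabla(\chi_ju)\to\nabla u$ in $L^p_\omega$.

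Finally, mollify $\chi_ju$. The gradients converge almost everywhere and, by (2.2), are dominated by $CM(\nabla(\chi_ju))\in L^p_\omega$. ∎

**Proposition 3.5.** *For every $p\in(1,\infty)$ and $\omega\in A_p(w)$, there is a bounded projection $P$ of $L^p_\omega$ onto $\nabla V^p_\omega$. Its norm is controlled as in (F1), and $PF$ does not depend on which of these spaces is used to compute it.*

*Proof.* Let $(HF)_j:=-\sum_kR_jR_kF_k$. This operator has symbol $\xi\otimes\xi/|\xi|^2$ and is bounded on $L^p_\omega$ by (F2). If $F\in C_c^\infty(\mathbb R^n)$, then $HF=\nabla\Delta^{-1}\operatorname{div}F$. Such $F$ are dense, and gradients form a closed subspace of $L^1_{\rm loc}(\mathbb R^n)$ by Poincaré's inequality. Thus, for every $F\in L^p_\omega$, we have $HF=\nabla U$ with $U\in\mathcal W$, unique up to a constant. Define
$$PF:=\nabla(U-ETU).$$
This formula involves neither $p$ nor $\omega$, and it is unaffected by the constant. By (3.4), $|PF|\lesssim M(HF)$, so $P$ is bounded. By Lemma 3.2, $U-ETU\in V^p_\omega$.

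If $\varphi\in C_c^\infty(\Omega)$, then $H\nabla\varphi=\nabla\varphi$ and $T\varphi=0$, so $P\nabla\varphi=\nabla\varphi$. By Lemma 3.4, $P$ is the identity on $\nabla V^p_\omega$. ∎

### 3.4 Traces of Sobolev–Morrey Spaces

Let $1<q\le p<\infty$ and $\nu:=n(1-q/p)$. For a ball $B$, with radius $r_B$, put
$$J(g;B):=\int_B\int_B\frac{|g(y)-g(z)|^q}{|y-z|^{q+d-1}}\,d\sigma(y)\,d\sigma(z).$$
Up to constant factors, the norms used in [14] are given by
$$\|F\|^q_{\mathcal M^p_q}:=\sup_Br_B^{-\nu}\int_B|F|^q\,dm,\qquad\|g\|^q_{Q^p_q}:=\sup_{B\text{ centered on }\Gamma}r_B^{-\nu}J(g;B).$$
The space $\dot W^1\mathcal M^p_q$ consists of all $u\in L^1_{\rm loc}(\Omega)$ with $\nabla u\in\mathcal M^p_q$, and is contained in $\mathcal W$. By Fubini's theorem, $Q^p_q\subset L^1_{\rm loc}(\sigma)$. The following is [14, Theorems 4.16 and 4.19], with our $E$ in place of the Whitney extension.

**Theorem 3.6.** *The operators $T:\dot W^1\mathcal M^p_q\to Q^p_q$ and $E:Q^p_q\to\dot W^1\mathcal M^p_q$ are bounded, and $TE=I$.*

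*Proof.* The identity is part of Lemma 3.2. Let $B$ be a ball of radius $R$ centered on $\Gamma$.

For $T$, we imitate the classical half-space argument (cf. [7]), with $a(z,s)$ in the role of the gradient. Let $y,z\in\Gamma\cap B$ and $\rho:=|y-z|$. By (3.1) and $\rho\,a(y,2\rho)\lesssim\int_{2\rho}^{3\rho}a(y,s)\,ds$,
$$|Tu(y)-Tu(z)|\lesssim b(y,3\rho)+b(z,3\rho).$$
Since $b(y,\cdot)$ is nondecreasing,
$$b(y,3\rho)^q\rho^{1-d-q}\lesssim\int_{3\rho}^{6\rho}b(y,t)^qt^{-d-q}\,dt.$$
We integrate in $z$, using $\sigma(B(y,t))\lesssim t^d$. Symmetry, the one-dimensional Hardy inequality, and (3.2) then give
$$J(Tu;B)\lesssim\int_B\int_0^{12R}\Big[\frac{b(y,t)}t\Big]^qdt\,d\sigma(y)\lesssim\int_B\int_0^{12R}a(y,s)^q\,ds\,d\sigma(y)\lesssim\int_{24B}|\nabla u|^q\,dm.$$
Thus $T$ is bounded.

For $E$, let $c$ in (3.3) be the mean of $g$ on $\Delta_x$. Jensen's inequality gives
$$|\nabla Eg(x)|^qw(x)\lesssim\delta(x)^{1-q-d-n}\int_{\Delta_x}\int_{\Delta_x}|g(y)-g(z)|^q\,d\sigma(y)\,d\sigma(z).\tag{3.5}$$
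If $y,z\in\Delta_x$, then $\delta(x)\sim|x-y|\ge|y-z|/8$. Since
$$\int_{|x-y|\ge|y-z|/8}|x-y|^{1-q-d-n}\,dx\sim|y-z|^{1-q-d},$$
integrating (3.5) yields $\int_B|\nabla Eg|^q\,dm\lesssim J(g;5B)$.

This handles every ball $B(x_0,r)$ with $\delta(x_0)\le2r$, because such a ball lies in one of radius $3r$ centered on $\Gamma$. If $\delta(x_0)>2r$, then on $B(x_0,r)$ inequality (3.5) gives
$$|\nabla Eg|^qw\lesssim\delta^{\nu-n}\|g\|^q_{Q^p_q}\le r^{\nu-n}\|g\|^q_{Q^p_q},$$
and it remains to integrate. ∎

## 4 Applications to Degenerate Elliptic Equations

We rewrite the Dirichlet problem as an equation for vector fields, solve that equation, and derive the corollaries.

### 4.1 Definition of Solutions and an Operator Equation

Let $p\in(1,\infty)$, $\omega\in A_p(w)$, and $f\in L^p_\omega$. With the sign convention of [14], a *weak solution* of
$$Lu=\operatorname{div}_w(f)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma\tag{4.1}$$
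is a function $u\in V^p_\omega$ such that $\langle\mathcal A\nabla u-f,\nabla\varphi\rangle=0$ for all $\varphi\in C_c^\infty(\Omega)$.

Let $P^*$, acting on $L^p_\omega$, be the adjoint of $P$ acting on $L^{p'}_{\omega'}$. Testing against bounded fields with compact support shows that $P^*F$ is also independent of $p$ and $\omega$. Define
$$Q:=I-P,\qquad S:=P^*\mathcal AP+Q^*Q.$$

**Lemma 4.1.** *If $S$ is invertible on $L^p_\omega$, then (4.1) has exactly one weak solution, and $\nabla u=S^{-1}P^*f$.*

*Proof.* By Lemma 3.4 and Proposition 3.5, the gradients of test functions are dense in $PL^{p'}_{\omega'}$. Hence $F\in L^p_\omega$ is the gradient of a solution if and only if
$$QF=0\quad\text{and}\quad P^*\mathcal AF=P^*f.\tag{4.2}$$
Clearly (4.2) implies $SF=P^*f$. Conversely, let $SF=P^*f$. Applying $Q^*$ and using $PQ=0$ and $Q^2=Q$, we get $Q^*QF=0$. Therefore $S(QF)=Q^*QF=0$. So $QF=0$, and (4.2) follows. ∎

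### 4.2 Weighted a Priori Estimates

**Theorem 4.2.** *There exists $\varepsilon_0\in(0,1)$, depending only on $n,d,C_0,C_1$, with the following property. Let*
$$\varepsilon\in(0,\varepsilon_0],\qquad p\in(2-\varepsilon,2+\varepsilon),\qquad r_0\in\Big(\frac{2+\varepsilon}{2+\varepsilon-p},\infty\Big],\qquad\omega\in A_1(w)\cap RH_{r_0}(w).$$
*Then, for any $f\in L^p_\omega$, problem (4.1) has a unique weak solution $u\in V^p_\omega$, and*
$$\|\nabla u\|_{L^p_\omega}\le C\big([\omega]_{A_1}[\omega]_{RH_{r_0}}\big)^{1/p}\|f\|_{L^p_\omega},$$
*where $C$ depends only on $n,d,C_0,C_1$.*

*Proof.* *Step 1: a contraction.* Let $\mathcal T$ be the set of weights $\tau$ with $[\tau]_{A_1}\le c_{1/2}$, where $c_{1/2}$ is the constant in (F3). It contains $1$. By Jensen's inequality, it contains $\tau^t$ whenever $\tau\in\mathcal T$ and $t\in(0,1)$.

By Proposition 3.5, $S$ and $P^*$ are bounded on $L^{4/3}_\tau$ and on $L^4_\tau$, uniformly in $\tau\in\mathcal T$. By (F4), their norms on $L^q_\tau$ are at most some $N=N(n,d,C_0,C_1)\ge1$, for all $q\in[4/3,4]$ and $\tau\in\mathcal T$.

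Put $\lambda:=1/(2C_1)$ and $K:=I-\lambda N^{-2}S$. Then $K$ has norm at most $2$ on all these spaces. In $L^2(m)$, (1.1) gives
$$\operatorname{Re}\langle SF,F\rangle\ge C_1^{-1}\|PF\|^2+\|QF\|^2\ge\lambda\|F\|^2.$$
Expanding the square, we obtain $\|KF\|\le\kappa\|F\|$ in $L^2(m)$, where $\kappa:=(1-\lambda^2N^{-2})^{1/2}<1$. Fix $\theta\in(0,1)$ so small that $\kappa^{1-\theta}2^\theta<1$, and set $\varepsilon_0:=\theta/8$.

*Step 2: normalizing the weight.* Let $\varepsilon,p,r_0,\omega$ be as in the statement. Define $q$ and $t$ by
$$\frac1p=\frac{1-\theta}2+\frac\theta q,\qquad t:=\frac{\theta p}q.$$
Since $|\frac1q-\frac12|=\frac{|2-p|}{2p\theta}<\frac14$, we have $q\in(4/3,4)$ and $t\in(\theta/4,1)$. Moreover,
$$r_0>\frac{2+\varepsilon}{2\varepsilon}>\frac1\varepsilon\ge\frac8\theta>\frac2t.$$
Hence, for every ball $B$,
$$\big[(\omega^{2/t})_B\big]^{t/2}\le[\omega]_{RH_{r_0}}[\omega]_{A_1}\operatorname*{ess\,inf}_B\omega.$$
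It follows that $\tau:=[M(\omega^{2/t})]^{1/2}$ satisfies, almost everywhere,
$$\omega\le\tau^t\le[\omega]_{A_1}[\omega]_{RH_{r_0}}\,\omega.\tag{4.3}$$
By (F3), $\tau\in\mathcal T$, however large the constants of $\omega$ may be.

*Step 3: the Neumann series.* Apply (F4) between $L^2(m)$ and $L^q_\tau$. By density, the norm of $K$ on $L^p_{\tau^t}$ is at most $\kappa^{1-\theta}2^\theta<1$. Thus $S$ is invertible on this space, with
$$S^{-1}=\lambda N^{-2}\sum_{j=0}^\infty K^j.$$
Since $\tau^t\in\mathcal T$, the norm of $S^{-1}P^*$ there is at most $(1-\kappa^{1-\theta}2^\theta)^{-1}$. By (4.3), $L^p_{\tau^t}=L^p_\omega$ with equivalent norms. Lemma 4.1 and (4.3) now give all the assertions. ∎

**Remark 4.3.** In [14, Theorem 5.6], $\varepsilon$ is the unspecified constant that Gehring's lemma supplies in [14, Lemma 5.2]. That lemma remains true when its constant is decreased, so the constant may be taken in $(0,\varepsilon_0]$. Theorem 4.2 is then [14, Theorem 5.6], with explicit dependence on the weight. The proof in [14] also needs the freedom to decrease $\varepsilon$, since duality carries $(2,2+\varepsilon)$ only onto $(2-\frac{\varepsilon}{1+\varepsilon},2)$. We do not compare $\varepsilon_0$ with the best reverse Hölder exponent.

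We next recover [14, Corollaries 5.7 and 5.9]. In both statements, $\varepsilon\in(0,\varepsilon_0]$.

**Corollary 4.4.** *Let $p\in(2-\varepsilon,2+\varepsilon)$, $\Phi\in(V^{p'}_1)^*$, and $g\in Q^p_p$. There is a unique $u\in\mathcal W$ such that $\nabla u\in L^p(m)$, $Tu=g$, and $\int\mathcal A\nabla u\cdot\nabla\varphi\,dm=\Phi(\varphi)$ for all $\varphi\in C_c^\infty(\Omega)$. It satisfies*
$$\|\nabla u\|_{L^p(m)}\lesssim\|\Phi\|+\|g\|_{Q^p_p}.\tag{4.4}$$

*Proof.* By the Hahn–Banach theorem, $\Phi(\varphi)=\int f\cdot\nabla\varphi\,dm$ for some $f$ with $\|f\|_{L^p(m)}=\|\Phi\|$. By Theorem 3.6, $u$ has the required properties exactly when $u-Eg$ solves (4.1) with datum $f-\mathcal A\nabla Eg$. Apply Theorem 4.2 with $\omega=1$. ∎

**Corollary 4.5.** *Let $q\in(2-\varepsilon,2+\varepsilon)$, $\vartheta\in(0,1-\frac q{2+\varepsilon})$, and $q<p\le\frac{qn}{n-(d+1)\vartheta}$. For any $f\in\mathcal M^p_q$, problem (4.1) has a unique weak solution $u\in\dot W^1\mathcal M^p_q$ with $Tu=0$, and $\|\nabla u\|_{\mathcal M^p_q}\lesssim\|f\|_{\mathcal M^p_q}$.*

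*Proof.* Choose $\gamma$ and $r_0$ such that $\vartheta<\gamma<1/r_0<1-\frac q{2+\varepsilon}$. Then $\nu=n(1-q/p)<(d+1)\gamma$. For $B=B(x,r)$, let $\omega^{(B)}:=(M\mathbf 1_B)^\gamma$. Applying (F3) with the exponents $\gamma$ and $\gamma r_0$ shows that $\omega^{(B)}\in A_1(w)\cap RH_{r_0}(w)$, uniformly in $B$. By doubling and (2.1),
$$M\mathbf 1_B(y)\sim\frac{m(B)}{m(B(x,r+|y-x|))}\lesssim\Big(\frac r{r+|y-x|}\Big)^{d+1}.$$
The first relation shows that the spaces $L^q_{\omega^{(B)}}$ all coincide as sets. The second gives
$$\int|f|^q\omega^{(B)}\,dm\lesssim\sum_{j=0}^\infty2^{-j(d+1)\gamma}(2^jr)^\nu\|f\|^q_{\mathcal M^p_q}\lesssim r^\nu\|f\|^q_{\mathcal M^p_q}.$$
So this common space contains $\mathcal M^p_q$, and Theorem 4.2 yields a unique solution, independent of $B$. Since $\omega^{(B)}=1$ on $B$, it satisfies $\int_B|\nabla u|^q\,dm\lesssim r^\nu\|f\|^q_{\mathcal M^p_q}$. ∎

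Finally, the range is sharp in the sense of [14, Remark 5.8(ii)]. We verify this with the coefficients of Meyers [15].

**Proposition 4.6.** *For any $p\in(1,\infty)\setminus\{2\}$, there is a matrix $\mathcal A$, satisfying (1.1) for some $C_1$, for which (4.4) fails even with $g=0$.*

*Proof.* After a translation, take a ball $B_0$ centered at $0$ with $2B_0\subset\Omega$. Constants below may depend on $B_0$. Let $(\rho,\phi)$ be polar coordinates in $(x_1,x_2)$, and put $\alpha:=1-2/p$. Let $A_\beta$ be the symmetric matrix with eigenvalue $\beta^2$ in the angular direction and $1$ on its orthogonal complement. Set $\mathcal A:=w^{-1}A_\alpha$ on $B_0$ and $\mathcal A:=I$ elsewhere.

For $\beta\in(\alpha,1)$, the function $U_\beta:=\rho^\beta\cos\phi$ lies in $W^{1,p}_{\rm loc}(\mathbb R^n)$, and $\operatorname{div}(A_\beta\nabla U_\beta)=0$ for $\rho>0$. The equation also holds across $\{\rho=0\}$. Indeed, $\cos\phi$ has mean zero, so the flux through $\{\rho=s\}$ against a test function is $O(s^{1+\beta})$.

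Choose $\eta=\eta_1(\rho)\eta_2(x_3,\dots,x_n)\in C_c^\infty(B_0)$, with both factors equal to $1$ near the origin, and let $v_\beta:=\eta U_\beta\in V^p_1$. For $\varphi\in C_c^\infty(\Omega)$,
$$\begin{aligned}\Phi_\beta(\varphi)&:=\int\mathcal A\nabla v_\beta\cdot\nabla\varphi\,dm\\&=\int\big[(A_\alpha-A_\beta)\nabla v_\beta+U_\beta A_\beta\nabla\eta\big]\cdot\nabla\varphi\,dx-\int\varphi\,A_\beta\nabla U_\beta\cdot\nabla\eta\,dx.\end{aligned}$$
As $\beta\downarrow\alpha$, the functions $U_\beta$ stay bounded in $L^p(B_0)$, and $A_\beta\nabla U_\beta\cdot\nabla\eta=\eta_1'\eta_2\,\partial_\rho U_\beta$ stays uniformly bounded. Also $\|\varphi\|_{L^{p'}(B_0)}\lesssim\|\nabla\varphi\|_{L^{p'}(m)}$, by (3.4) and (F1). Hence
$$\|\Phi_\beta\|\lesssim1+(\beta-\alpha)\|\nabla v_\beta\|_{L^p(m)}.$$
Since $\|\nabla v_\beta\|^p_{L^p(m)}\sim(\beta-\alpha)^{-1}$, estimate (4.4) cannot hold. ∎
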